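\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\vf}{\mathbf f}
\newcommand{\vq}{\mathbf q}
\newcommand{\vt}{\mathbf t}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vk}{\mathbf k}
\newcommand{\vm}{\mathbf m}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\title{Khintchine--Jarn\'ik theorems for complex analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

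\begin{abstract}
Kleinbock proved that a connected complex analytic submanifold of $\C^n$ is strongly extremal unless its coordinates satisfy a real affine relation. Under the same hypothesis we prove zero--full laws for Lebesgue and Hausdorff measures, in both ordinary and multiplicative approximation. They give the Hausdorff dimension of the set where either Diophantine exponent takes a prescribed finite value. The main tool is a covering estimate, obtained by counting lattice points, which stays efficient near multiple zeros.
\end{abstract}

\maketitle

\section{Introduction}

In 1932 K.~Mahler asked how small an integer polynomial of bounded degree can be at a typical real or complex number. His question concerns the curve $(z,z^2,\dots,z^n)$, and it makes sense for other manifolds as well. For $\xi\in\C^n$ let $\omega(\xi)$ and $\omega^\times(\xi)$ be the suprema of the $v$ for which, respectively,
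\[
|p+\vq\cdot\xi|<\|\vq\|^{-v}\qquad\text{and}\qquad |p+\vq\cdot\xi|<\Pi_+(\vq)^{-v/n}
\]
have infinitely many solutions $p\in\Z$, $\vq\in\Z^n\smallsetminus\{0\}$. Here $\|\vq\|=\max|q_i|$, $|q|_+=\max(|q|,1)$ and $\Pi_+(\vq)=\prod|q_i|_+$. Both exponents equal $\frac{n-1}2$ almost everywhere in $\C^n$.

Mahler's problem was solved by V.~Sprind\v zuk \cite{Sp}, and its extension to real manifolds by D.~Kleinbock and G.~Margulis \cite{KM}. The complex case is due to Kleinbock \cite{K}. Let $U\subset\C^d$ be open and connected, and let $\vf=(f_1,\dots,f_n):U\to\C^n$ be a holomorphic map such that
\begin{equation}\label{ind}
1,f_1,\dots,f_n\ \text{ are linearly independent over }\R .
\end{equation}
Theorem 1.1 of \cite{K} says that $\vf$ is \emph{strongly extremal}, that is, $\omega^\times(\vf(z))=\frac{n-1}2$ for almost all $z$.

One would like to know exactly which rates of approximation are typical, and how large the exceptional sets are. For a non-increasing $\psi:\N\to(0,\infty)$, let $W(\psi)$ and $W^\times(\psi)$ be the sets of $z\in U$ for which, respectively,
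\[
|p+\vq\cdot\vf(z)|<\psi(\|\vq\|)\qquad\text{and}\qquad |p+\vq\cdot\vf(z)|<\psi(\Pi_+(\vq))
\]
have infinitely many solutions. The problem of a Khintchine-type criterion under \eqref{ind} is raised in \cite[Remark 1.5]{K}. Such criteria for the Lebesgue measure of $W(\psi)$ were found for polynomials \cite{BVa,Bu} and for curves in $\C^3$ \cite{BeVa}. Hausdorff dimension has been studied for polynomials, see \cite{BSa,BD}. A complex linear form is a pair of real ones, so the extremality results for matrices \cite{BeKM,ABRS} are also relevant. So is the Khintchine-type theorem of \cite{BBB}, where, however, different forms depend on independent variables.

For real manifolds the question about Hausdorff measure and dimension is called the generalized Baker--Schmidt problem, after \cite{BS}. Its divergence half is in \cite{BDV}. The convergence half is the harder one. Sharp upper bounds have been published for special classes, such as the Veronese curve \cite{Be}, planar curves \cite{Ba,H} and curved hypersurfaces \cite{HSS}.

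We solve the complex problem assuming only \eqref{ind}. From now on $n\ge2$, the data $U,\vf,\psi$ are as above, and
\[
0<s\le2,\qquad \sigma=2d-2+s .
\]
Let $\cH^\sigma$ be Hausdorff measure. Call $E\subset U$ \emph{null} if $\cH^\sigma(E)=0$, and \emph{full} if $\cH^\sigma(E\cap B)=\cH^\sigma(B)$ for every ball $B\subset U$. The case $s=2$ is that of Lebesgue measure.

\begin{theorem}\label{main1}
The set $W(\psi)$ is null or full according as $\sum_h h^{n-s}\psi(h)^s$ converges or diverges.
\end{theorem}

The multiplicative answer changes at $s=1$. Put $\kappa=1$ if some $f_i$ takes a real value somewhere in $U$, and $\kappa=2$ otherwise.

\begin{theorem}\label{main2}
{\rm(a)} If $1<s\le2$, then $W^\times(\psi)$ is null or full according as $\sum_h h^{(1-s)/n}\psi(h)^s$ converges or diverges.

{\rm(b)} If $s=1$, then $W^\times(\psi)\smallsetminus\vf^{-1}(\R^n)$ is null or full according as $\sum_h(\log h)^{n-2}\psi(h)$ converges or diverges.

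{\rm(c)} If $0<s<1$, then $\cH^\sigma(W^\times(\psi))$ is $0$ or $\infty$ according as $\sum_h h^{(1-s)/\kappa}\psi(h)^s$ converges or diverges.
\end{theorem}

Kleinbock's theorem is the convergence half of (a) for $s=2$ and $\psi(h)=h^{-v/n}$. Its exceptional set can now be measured exactly.

\begin{corollary}\label{dim}
For every real $v\ge\frac{n-1}2$,
\begin{align*}
\dim\{z\in U:\omega(\vf(z))\ge v\}&=2d-2+\frac{n+1}{v+1},\\
\dim\{z\in U:\omega^\times(\vf(z))\ge v\}&=2d-2+
\begin{cases}\dfrac{n+1}{v+1},& v\le n,\\[2ex] \dfrac{(\kappa+1)n}{\kappa v+n},& v\ge n.\end{cases}
\end{align*}
The same formulas hold with ``$=v$'' in place of ``$\ge v$''.
\end{corollary}

\begin{proof}
Take $\psi(h)=h^{-v'}$, respectively $h^{-v'/n}$. The convergence statements with $v'\uparrow v$ give the upper bounds. Let $\sigma$ be the asserted dimension. The set corresponding to $v'=v$ has positive $\cH^\sigma$-measure, while the sets corresponding to $v'>v$ are null. Removing countably many of the latter leaves only points with exponent exactly $v$.
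\end{proof}

\begin{remark}
Both values of $\kappa$ occur for Mahler's curve. One has $\kappa=1$ on the upper half-plane, and $\kappa=2$ on the sector $0<\arg z<\pi/n$.
\end{remark}

\begin{remark}
The set $\vf^{-1}(\R^n)$ removed in (b) is null unless it contains a piece of a real hypersurface. On such a piece one meets the Lebesgue measure problem for multiplicative approximation on a \emph{real} manifold, which we do not settle. Theorem \ref{conv} below shows that all of $W^\times(\psi)$ is null for $s=1$ if $\sum(\log h)^{n-1}\psi(h)<\infty$.
\end{remark}

In \S2 we reduce the convergence statements to a covering estimate, Theorem \ref{key}. This is the main new ingredient, and it is proved in \S3. The divergence statements are proved in \S4, except for Theorem \ref{main2}(b), which is treated in \S5. Separating large and small derivatives is a standard device, see \cite{BKM}. The use of the quantity $\im(\bar F_1F_2)$ comes from \cite[Lemma 3.2]{K}. The exponent $1/j$ in Theorem \ref{key} was suggested by the tangency bounds for curves in \cite{ESZ,Z}, although neither those bounds nor the polynomial method behind them are used here. The construction in \S4 follows the scheme of \cite{BS,BBKM}.

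\section{Boxes and covering estimates}

Let $V$ be the real span of $1,f_1,\dots,f_n$, and $\Lambda\subset V$ their integer span. We write elements of $V$ as $F=p+\vq\cdot\vf$ and put $\|F\|=\max(|p|,\|\vq\|)$. The Hausdorff content $\cH^\sigma_\infty(E)$ is the infimum of $\sum(\operatorname{diam}E_i)^\sigma$ over all countable covers of $E$. It is countably subadditive, and it vanishes exactly on null sets.

For $\vt\in\Z_{\ge0}^n$ put
\[
t=\sum t_i,\qquad H=H_\vt=2^{\max t_i},\qquad N=N_\vt=2^tH,
\]
so that $H^2\le N\le H^{n+1}$. Say that $F\in\Lambda$ has \emph{type} $\vt$ if $\vq\ne0$ and $2^{t_i}\le|q_i|_+<2^{t_i+1}$ for all $i$. Define
\[
E_\vt(\ve)=\{z\in U: |F(z)|<\ve H\text{ for some $F\in\Lambda$ of type }\vt\}.
\]

\begin{theorem}\label{conv}
If $\ve_\vt\ge0$ and $\sum_\vt N_\vt\ve_\vt^s<\infty$, then the set of points lying in infinitely many $E_\vt(\ve_\vt)$ is null.
\end{theorem}

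\begin{corollary}
The convergence halves of Theorems \ref{main1} and \ref{main2} hold.
\end{corollary}

\begin{proof}
At a given point, infinitely many solutions must have infinitely many types. For Theorem \ref{main1} take $\ve_\vt=\psi(H)/H$, and note that the sum of $N_\vt$ over the $\vt$ with a given $H$ is $O(H^{n+1})$.

For Theorem \ref{main2} take $\ve_\vt=\psi(2^t)/H$, so that $N_\vt\ve_\vt^s=2^t\psi(2^t)^sH^{1-s}$. Fix $t$. Then $t/n\le\max t_i\le t$, and there are $O((1+l)^n)$ vectors $\vt$ for which $\max t_i$ is within $l$ of either endpoint. So the sum of $H^{1-s}$ over the $\vt$ with this $t$ is $O(2^{(1-s)t/n})$ if $s>1$, and $O(2^{(1-s)t})$ if $s<1$. By Cauchy condensation this gives (a), and (c) for $\kappa=1$.

In the other cases fewer types occur. Suppose that $\im\vf(z)\ne0$ and that $F$ of type $\vt$ satisfies $|F(z)|\le\psi(1)$. Let $t_i$ be the largest component of $\vt$ for which $\im f_i(z)\ne0$. Since $|\vq\cdot\im\vf(z)|\le\psi(1)$, there is $C=C(z)\in\N$ such that $t_i\le C$, or $|t_i-t_l|\le C$ for some $l\ne i$. We may treat each $C$ separately, putting $\ve_\vt=0$ for the types that cannot occur. For given $C$ and $t$ only $O((1+t)^{n-2})$ types remain, and (b) follows.

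If $\kappa=2$, the same observation shows that the two largest components of $\vt$ differ by at most $C$. Then $\max t_i\le(t+C)/2$, and $O((1+l)^n)$ such types come within $l$ of this bound. So for $s<1$ the sum of $H^{1-s}$ is $O(2^{(1-s)t/2})$, which completes (c).
\end{proof}

To prove Theorem \ref{conv} we first cut $U$ into pieces on which lattice points are easy to count. For $m\in\{1,2\}$, call a compact set $X\subset U$ \emph{$m$-admissible} if the following hold.
\begin{itemize}
\item[(i)] $X$ meets $O(r^{-(2d-2+m)})$ dyadic cubes of side $r\le1$ in $\C^d=\R^{2d}$.
\item[(ii)] Whenever $E_\vt(1/H)$ meets $X$, $z\in X$ and $1/H\le\lambda\le\mu$, the set
\begin{equation}\label{body}
\{G\in V:\ |q_i|\le2^{t_i+1}\text{ for all }i,\ \ |G(z)|\le\lambda H,\ \ |\nabla G(z)|\le\mu H\}
\end{equation}
contains $O(N\lambda^m\mu)$ points of $\Lambda$.
\end{itemize}

\begin{lemma}\label{adm}
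Let $Z$ be the set of $z\in U$ at which some $\im f_i$ vanishes, or at which, for some $i\ne l$, a nonzero real combination of $1,f_i,f_l$ vanishes together with its gradient. Then $Z$ is the zero set of a nonzero real analytic function. Every compact subset of $U\smallsetminus Z$ is $2$-admissible. The set $Z$ is covered by countably many $1$-admissible sets and a set of dimension at most $2d-2$.
\end{lemma}

\begin{proof}
A real-valued holomorphic function is constant, so by \eqref{ind} no $\im f_l$ vanishes identically. Where $\im f_l\ne0$, write $f_i=\xi_1+\xi_2f_l$ with real analytic, real-valued $\xi_1,\xi_2$. The real combinations of $1,f_i,f_l$ vanishing at $z$ are the multiples of $G=f_i-\xi_1(z)-\xi_2(z)f_l$, and
\begin{equation}\label{dG}
dG(z)=d\xi_1(z)+f_l(z)\,d\xi_2(z).
\end{equation}
By \eqref{ind} the map $(\xi_1,\xi_2)$ is not locally constant, so \eqref{dG} is nonzero for some $z$. Expressing the rank conditions by sums of squares of minors, we get the first assertion.

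Each zero of a nonzero analytic function is a regular zero of that function or of one of its partial derivatives. Hence $Z$ lies in countably many smooth real hypersurfaces, and the critical set of a nonconstant $f_i$ lies in countably many complex ones. Remove these critical sets from the real hypersurfaces, and exhaust what remains by compact sets $X$. These satisfy (i) with $m=1$.

To check (ii), assume $t_1\ge t_2\ge\dots\ge t_n$. There are $O(N/H^2)$ choices of $q_2,\dots,q_n$. If $f_1$ is nonconstant, the bound on $\nabla G(z)$ leaves $O(\mu H)$ choices of $q_1$. If $f_1$ is constant, it is not real, and the bound on $\im G(z)$ does the same. There are then $O(\lambda H)$ choices of $p$.

Now let $X\subset U\smallsetminus Z$ be compact. If $E_\vt(1/H)$ meets $X$, taking imaginary parts shows that $2^{t_2}\gg H$. So there are $O(N/H^3)$ choices of $q_3,\dots,q_n$. Two points of \eqref{body} sharing these coordinates differ by a combination of $1,f_1,f_2$ whose value and gradient at $z$ are $O(\mu H)$. Its coefficients are therefore $O(\mu H)$, and this leaves $O(\mu H)$ choices of $q_2$. The imaginary and real parts of $G(z)$ then leave $O(\lambda H)$ choices for each of $q_1$ and $p$.
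\end{proof}

Next we describe how a function looks at a given scale. Fix a compact set $X\subset U$. For nonzero $F\in V$ and $z\in X$, expand $F(z+w)=\sum_jP_j(w)$ into homogeneous polynomials, and put $\|P_j\|=\max_{|w|=1}|P_j(w)|$. By compactness of $X$ and of the unit sphere of $V$, there is $J\ge2$ such that $\max_{j\le J}\|P_j\|\asymp\|F\|$ uniformly. Define the \emph{size} of $(F,z)$ at scale $r$ as
\[
S(r)=\max_{0\le j\le J}\|P_j\|r^j .
\]
The \emph{order} of $(F,z)$ at scale $r$ is the least $j$ attaining this maximum. It is a non-decreasing function of $r$. All scales below are at most $1$, and small enough in terms of $X$. Since $\|F\|r^J\ll S(r)$, we have
\begin{equation}\label{taylor}
F(z+w)=\sum_{j\le J}P_j(w)+O(rS(r))\qquad(|w|\le8dr).
\end{equation}
For a cube $D$ of side $r$, let $D^*$ be the concentric ball of radius $4dr$. By \eqref{taylor} there is a constant $C_0\ge1$ such that
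\begin{equation}\label{sup}
\sup_{D^*}|F|\le C_0S(r)\qquad\text{if }z\in X\cap D.
\end{equation}

\begin{theorem}\label{key}
Let $0<\gamma<s$, $0<\ve<1/2$ and $1\le j\le J$, and let $\lambda_0$ be an integer power of $2$. Let $D_0$ be a dyadic cube of side $r$, and $\cK\subset V$ a bounded convex set symmetric about $0$. Let $E$ be the set of $z\in X\cap D_0$ for which there is a nonzero $F\in\Lambda\cap\cK$ such that $|F(z)|<\ve\lambda_0$ and, at scale $r$, the pair $(F,z)$ has order $j$ and size in $(\lambda_0/2,\lambda_0]$. Then
\[
\cH^\sigma_\infty(E)\ll r^\sigma\big(\#(\Lambda\cap\cK)\,\ve^{s-\gamma}\big)^{1/j},
\]
with a constant depending only on $\vf,X,J,s,\gamma$.
\end{theorem}

For comparison, take $d=1$. A function with a $j$-fold zero is small on a disc of radius about $r\ve^{1/j}$. So summing over $F$ gives only $r^s\#(\Lambda\cap\cK)\ve^{s/j}$. The theorem replaces the number of functions by its $j$-th root.

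\begin{corollary}\label{cube}
Let $X$ be $m$-admissible and $s\le m$. There is $c>0$ with the following property. Suppose that $H$ is large and $N\ve^s\le1$, and let $r$ be the power of $2$ with $H^{-1/(2J)}\le r<2H^{-1/(2J)}$. Then for every dyadic cube $D$ of side $r$,
\[
\cH^\sigma_\infty\big(E_\vt(\ve)\cap X\cap D\big)\ll r^{2d-2+m}\big(N\ve^s+H^{-c}\big).
\]
\end{corollary}

\begin{proof}
Put $\ve_0=N^{-1/s}$, so that $\ve\le\ve_0\le1/H$. Consider the pairs $(F,z)$ with $F$ of type $\vt$, $z\in X\cap D$ and $|F(z)|<\ve H$; we may assume that there are some. They have $|F(z)|<1$ and $\|F\|\asymp H$. Sort them by their order $j$ at scale $r$, and by the power $\lambda$ of $2$ with $\lambda H/2<S(r)\le\lambda H$. Then
\[
H^{-1/2}\le r^J\ll\lambda\ll r^j .
\]
In particular $S(r)>1>|F(z)|$, so $j\ge1$. Fix $z_0\in X\cap D$. By \eqref{sup} and Cauchy's estimate, $F$ lies in the set \eqref{body} with parameters $z_0$, $C_0\lambda$, $C_0\lambda/r$. This set contains $O(N\lambda^{m+1}/r)$ lattice points.

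Let $j=1$. The function $G(w)=F(z_0+rw)/(\lambda H)$ has bounded $C^2$ norm on the unit neighborhood of the rescaled cube. At the points in question $|G|<\ve/\lambda$ and $|\nabla G|>1/2$. By the implicit function theorem these points are covered by $O((\ve/\lambda)^{2-2d})$ balls of radius $\ve/\lambda$. So each $F$ contributes $O(r^\sigma(\ve/\lambda)^s)$, and the total is
\[
\ll r^{\sigma-1}N\ve^s\sum_{\lambda\ll r}\lambda^{m+1-s}\ll r^{2d-2+m}N\ve^s .
\]

Let $j\ge2$. Apply Theorem \ref{key} with $\lambda_0=\lambda H$, and with $\ve_0/\lambda$ in place of $\ve$. The contribution of given $j$ and $\lambda$ is
\[
\ll r^\sigma\big(\ve_0^{-\gamma}\lambda^{m+1-s}r^{-1}\big)^{1/j}\ll r^{2d-2+m}\,r^{1/2}\ve_0^{-\gamma}.
\]
There are $O(\log H)$ values of $\lambda$, and $\ve_0^{-1}\le H^{(n+1)/s}$. It remains to choose $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
If $s>1$, then $Z$ is null. So for every $s$, Lemma \ref{adm} covers $U$, up to a null set, by countably many $m$-admissible sets $X$ with $m\ge s$. For such an $X$ and all but finitely many $\vt$, summing Corollary \ref{cube} over cubes gives
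\[
\cH^\sigma_\infty(E_\vt(\ve_\vt)\cap X)\ll N_\vt\ve_\vt^s+H_\vt^{-c}.
\]
The right side is summable over $\vt$. Hence the limsup set has zero content in $X$.
\end{proof}

\section{Multiple zeros and lattice point estimates}

We prove Theorem \ref{key} by passing to smaller and smaller cubes, and counting the lattice points that are still small on each. If $E$ spreads over many subcubes at a scale where the order is $j$, this count must drop by a large factor. Two lemmas are needed. Part (a) of the first is standard, cf.\ \cite[Chapter 3]{TV}.

\begin{lemma}\label{pack}
Let $\cK'\subset\cK$ be bounded convex subsets of $V$, symmetric about $0$.

{\rm(a)} For $a\ge1$ one has $\#(\Lambda\cap a\cK)\le(2a+1)^{n+1}\#(\Lambda\cap\cK)$.

{\rm(b)} Let $A\in\N$, and let $L:V\to\C$ be real linear, with $|L|\le A$ on $\cK$ and $|L|\le1$ on $\cK'$. Then for all $F_1,F_2\in\Lambda\cap\cK$,
\[
\big|\im\big(\overline{L(F_1)}L(F_2)\big)\big|\cdot\#(\Lambda\cap A\cK')\le9\pi\,7^{n+1}\,\#(\Lambda\cap A\cK).
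\]
\end{lemma}

\begin{proof}
(a) Choose a maximal subset of $\Lambda\cap a\cK$ in which no two distinct points differ by an element of $\cK$. The translates of $\frac12\cK$ by its points are disjoint and lie in $(a+\frac12)\cK$. Comparing volumes in the span of $\cK$, we see that it has at most $(2a+1)^{n+1}$ points. The translates of $\Lambda\cap\cK$ by these points cover $\Lambda\cap a\cK$.

(b) Let $\Delta$ be the absolute value on the left, and assume $\Delta>0$. Consider the sums $G+l_1F_1+l_2F_2$ with $G\in\Lambda\cap A\cK'$ and integers $0\le l_1,l_2<A$. They lie in $\Lambda\cap3A\cK$. If two of them coincide, the difference $(u_1,u_2)$ of their coefficient pairs satisfies $|u_1L(F_1)+u_2L(F_2)|\le2A$. The unit squares centered at such integer points lie in the ellipse $|u_1L(F_1)+u_2L(F_2)|\le3A$, whose area is $9\pi A^2/\Delta$. Therefore
\[
A^2\,\#(\Lambda\cap A\cK')\le\frac{9\pi A^2}{\Delta}\,\#(\Lambda\cap3A\cK),
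\]
and (a) applies.
\end{proof}

\begin{lemma}\label{sub}
Let $g_1,g_2\in\C[y]$ have degree $j\ge1$ and leading coefficients of modulus in $[\frac14,1]$. Suppose that all zeros of $g_i$ are within $C$ of a point $x_i$, and put $L=|x_1-x_2|$. Then for $T\ge1$ the set
\[
\big\{y\in\C:\ |y-x_1|,\,|y-x_2|\le L+1,\ \ |\im(\overline{g_1(y)}g_2(y))|\le T^j\big\}
\]
has area $O(T)$, with a constant depending only on $j$ and $C$.
\end{lemma}

\begin{proof}
By symmetry we consider only points with $|y-x_1|\le|y-x_2|$. Let $\Delta_0$ be a large constant. The points with $|y-x_1|\le\Delta_0$ contribute $O(1)$. For $\Delta=2^l\Delta_0\le L+1$, $l\ge0$, let $\mathcal Y$ be the part of our set where $\Delta<|y-x_1|\le2\Delta$. On $\mathcal Y$ we have $|y-x_2|\asymp L$, $|g_1|\asymp\Delta^j$ and $|g_2|\asymp L^j$. The quotient $g=g_1/g_2$ satisfies
\[
\frac{g'(y)}{g(y)}=\frac{j(x_1-x_2)}{(y-x_1)(y-x_2)}+O(\Delta^{-2}),
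\]
so $|g'/g|\gg1/\Delta$ on $\mathcal Y$.

On $\mathcal Y$, moreover, $\log|g|$ stays in an interval of bounded length, and
\[
|\sin\arg g|\ll\min\big(1,(T/(\Delta L))^j\big)\le T/(\Delta L) .
\]
Thus $\log g$ maps $\mathcal Y$ into a subset of $\C/2\pi i\Z$ of area $O(T/(\Delta L))$. It takes each value at most $j$ times, and its Jacobian is $\gg\Delta^{-2}$. Hence $\area(\mathcal Y)\ll T\Delta/L$. Now sum over $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $R\ge2$ be a power of $2$, to be chosen later, and put $r_k=rR^{-k}$. Implied constants are independent of $R$ unless it appears as a subscript.

\smallskip
\emph{Profiles.} For each $z\in E$ fix a function $F_z$ as in the statement. Let $j_k$ be the order of $(F_z,z)$ at scale $r_k$, and $\lambda_k$ the power of $2$ with $\lambda_k/2<S(r_k)\le\lambda_k$. Then $j=j_0\ge j_1\ge\cdots$ and
\begin{equation}\label{step}
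R^{-j_k}S(r_k)\le S(r_{k+1})\le R^{-j_{k+1}}S(r_k).
\end{equation}
Since $S(r_k)\to|F_z(z)|<\ve\lambda_0$, there is a least $K\ge1$ with $S(r_K)\le\ve\lambda_0$. For $k<K$ we have $S(r_k)>|F_z(z)|$, so $j_k\ge1$. From \eqref{step} we get
\begin{equation}\label{total}
K\ll\log(1/\ve),\qquad R^{-(j_0+\dots+j_{K-1})}\le2\ve .
\end{equation}
Call $(j_k,\lambda_k)_{0\le k\le K}$ the \emph{profile} of $z$. The sequence $j_k$ has at most $J$ jumps. Away from a jump $\lambda_{k+1}=R^{-j_k}\lambda_k$, and at a jump $\lambda_{k+1}/\lambda_k$ has $O_R(1)$ possible values. So there are $O_R(\log^{J+1}(1/\ve))$ profiles. It therefore suffices to prove the theorem, with $\gamma/2$ in place of $\gamma$, for the set $E'$ of points having one fixed profile.

From now on we consider only dyadic subcubes of $D_0$ that meet $E'$. A cube of side $r_k$ has \emph{level} $k$, and its \emph{children} are its subcubes of level $k+1$. If $D$ has level $k\le K$, let $D_0\supset\dots\supset D_k=D$ be the cubes of levels $0,\dots,k$ containing it, and put
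\[
\cK(D)=\{G\in\cK:\ |G|\le C_0\lambda_i\text{ on }D_i^*\text{ for }0\le i\le k\},\qquad
\nu(D)=\#\big(\Lambda\cap R^J\cK(D)\big).
\]
By \eqref{sup}, $F_z\in\cK(D)$ for all $z\in E'\cap D$. If $D'$ is a child of $D$, then $D'^*\subset D^*$ and $1\le\nu(D')\le\nu(D)$.

\smallskip
\emph{One step.} Call $k$ \emph{regular} if $2J\le k\le K-2J$ and $j_{k-2J}=j_{k+2J}$. All but $O(1)$ levels are regular. We claim that for a cube $D$ of regular level $k$,
\begin{equation}\label{local}
\sum_{D'\text{ a child of }D}\Big(\frac{\nu(D')}{\nu(D)}\Big)^{1/j_k}\ll R^{2d-2}\log R .
\end{equation}

Write $h=j_k$. In each child choose a point $z\in E'$, and let $P_i$ be the Taylor terms of $F_z$ at $z$. The term of degree $h$ dominates at both scales $R^{\pm2J}r_k$. Hence $\|P_i\|r_k^i\le R^{-2J}\lambda_k$ for all $i\le J$ other than $h$. Since also $r_k\le R^{-2J}$, formula \eqref{taylor} gives $F_z(w)=P_h(w-z)+O(R^{-2J}\lambda_k)$ on $D^*$.

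For the rest of the proof of \eqref{local}, measure lengths in units of $r_{k+1}$, and values in units of $\lambda_{k+1}=R^{-h}\lambda_k$. Then $\frac12<\|P_h\|\le1$, and
\begin{equation}\label{model}
F_z(w)=P_h(w-z)+O(R^{-J}),\qquad |F_z(w)|\le C_0R^J\qquad(w\in D^*).
\end{equation}

There is a finite set of unit vectors, depending only on $d$ and $J$, such that every such $P_h$ satisfies $|P_h(u)|\ge\frac14$ for some $u$ in the set. Sort the children by such a vector $u$. Then tile the Hermitian complement $u^\perp$ by unit cubes, and sort them further by the tile containing the projection of $z$. This gives $O(R^{2d-2})$ groups. In one group all the chosen points are within distance $d$ of a single complex line $\ell$ with direction $u$.

Fix a group and identify $\ell$ isometrically with $\C$. For a child $D'$ in the group, let $x\in\ell$ be the projection of its chosen point $z$, and let $g$ be the restriction of $P_h(\,\cdot-z)$ to $\ell$. As a polynomial in $y-x$, the function $g$ has degree $h$, bounded coefficients, and leading coefficient of modulus $|P_h(u)|\in[\frac14,1]$. So its zeros are within $O(1)$ of $x$. The unit disc in $\ell$ centered at $x$ lies in $D'^*$. In particular these discs have bounded overlap.

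Let $T\ge1$, and let $\mathcal G$ be the set of children in the group with $\nu(D)/\nu(D')\le T^h$. We show that $\#\mathcal G\ll T$. We may assume that $\#\mathcal G\ge2$. Choose two members of $\mathcal G$ whose points $x_1,x_2$ are as far apart as possible, and let $F_1,F_2$ and $g_1,g_2$ be their functions. For $D'\in\mathcal G$ and $y$ in its disc, apply Lemma \ref{pack}(b) to $\cK(D')\subset\cK(D)$, with $A=R^J$ and the functional $G\mapsto G(y)/C_0$. Together with \eqref{model}, this gives
\[
\big|\im\big(\overline{g_1(y)}g_2(y)\big)\big|\le\big|\im\big(\overline{F_1(y)}F_2(y)\big)\big|+O(1)\ll T^h .
\]
Every such $y$ is within $|x_1-x_2|+1$ of both $x_1$ and $x_2$. By Lemma \ref{sub}, the union of the discs of the members of $\mathcal G$ has area $O(T)$. Hence $\#\mathcal G\ll T$.

It follows that the $i$-th largest of the numbers $(\nu(D')/\nu(D))^{1/h}$ in a group is $O(1/i)$. A group has at most $R^{2d}$ members, so their sum is $O(\log R)$. This proves \eqref{local}.

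\smallskip
\emph{Iteration.} Fix $R$ so large that the left side of \eqref{local} is at most $R^{2d-2+\gamma/2}$. Put $b_k=R^{-s+\gamma/2}$ for regular $k$, and $b_k=R^{2-s}$ otherwise. Then at every level $k<K$,
\begin{equation}\label{bk}
R^{-\sigma}\sum_{D'}\nu(D')^{1/j_k}\le b_k\,\nu(D)^{1/j_k}.
\end{equation}
Define $\theta(D)=\cH^\sigma_\infty(E'\cap D)/(\operatorname{diam}D)^\sigma$. Clearly $\theta(D)\le1$ and $\theta(D)\le R^{-\sigma}\sum_{D'}\theta(D')$. We show by downward induction on the level $k<K$ of $D$ that
\begin{equation}\label{induct}
\theta(D)^{j_k}\le\nu(D)\prod_{k\le i<K}b_i^{j_i}.
\end{equation}
Each child of $D$ satisfies $\theta(D')^{j_k}\le\nu(D')\prod_{k<i<K}b_i^{j_i}$. For $k=K-1$ this holds because $\theta\le1\le\nu$. For smaller $k$ it follows from the induction hypothesis, because $\theta\le1$ and $j_k\ge j_{k+1}$. Take $j_k$-th roots, sum over the children, and use \eqref{bk}. This gives \eqref{induct}.

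Finally, $\nu(D_0)\ll_R\#(\Lambda\cap\cK)$ by Lemma \ref{pack}(a). By \eqref{total}, $\prod_{i<K}b_i^{j_i}\ll_R\ve^{s-\gamma/2}$. So \eqref{induct} with $k=0$ is the required bound.
\end{proof}

\section{Ubiquity and lower estimates}

We first reduce to curves, by a holomorphic form of the familiar slicing argument (cf.\ \cite[Remark 1.2]{K}).

\begin{lemma}\label{slice}
Every $z_0\in U$ has a neighborhood with holomorphic coordinates $(y,w)$, ranging over a polydisc in $\C\times\C^{d-1}$, such that $y\mapsto\vf(y,w)$ satisfies \eqref{ind} for every $w$.
\end{lemma}

\begin{proof}
Consider germs $\Gamma(y)=z_0+(y,g(y))$ with $g$ a polynomial map and $g(0)=0$. Choose one for which $V_\Gamma=\{F\in V:F\circ\Gamma\equiv0\}$ has the least dimension. Since $\dim V<\infty$, there is $l\ge1$ such that $F\circ\Gamma=O(y^l)$ implies $F\in V_\Gamma$. The germs $\Gamma_w(y)=\Gamma(y)+(0,y^lw)$ then satisfy $V_{\Gamma_w}\subset V_\Gamma$, and equality holds by minimality. These curves sweep out an open set, so $V_\Gamma=0$. By continuity, \eqref{ind} holds on $\Gamma+(0,w)$ for all small $w$.
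\end{proof}

The slices $E_w$ of a set $E\subset\C\times\C^{d-1}$ satisfy
\begin{equation}\label{fub}
\int^*\cH^s(E_w)\,dw\ll\cH^\sigma(E),
\end{equation}
see \cite[Theorem 7.7]{Mat}. By this inequality for $s<2$, and by Fubini's theorem for $s=2$, it suffices to prove all assertions of fullness for $d=1$. Since $Z$ is closed in $U$ and has zero area, we may also work on a closed disc $\Omega\subset U\smallsetminus Z$.

\begin{lemma}\label{ubi}
There is $C=C(\Omega)$ with the following property. For every disc $B\subset\Omega$ and all $Q\ge Q_0(B)$, at least half of $B$, by area, lies within $CQ^{-(n+1)/2}$ of the zeros in $\Omega$ of nonzero functions $F\in\Lambda$ with $\|F\|\le CQ$.
\end{lemma}

\begin{proof}
Let $0<\delta<1$. Let $\mathcal E$ be the set of $z\in B$ such that $|F(z)|<Q^{-(n-1)/2}$ for some nonzero $F\in\Lambda$ with $\|F\|\le\delta Q$. It is covered by the sets $E_\vt(\ve_\vt)$ with $H_\vt\le\delta Q$ and $\ve_\vt=Q^{-(n-1)/2}/H_\vt$. Here $N_\vt\ve_\vt^2\le1$ and $\sum N_\vt\ve_\vt^2\ll\delta^{n-1}$.

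Apply Corollary \ref{cube} with $X=\Omega$ and $s=m=2$. If $H_0$ is large in terms of $B$, the types with $H_\vt\ge H_0$ contribute
\[
\ll\Big(\delta^{n-1}+\sum_{H_\vt\ge H_0}H_\vt^{-c}\Big)\area(B)
\]
to the area of $\mathcal E$, with a constant independent of $B$. The remaining types involve a fixed finite set of functions, and their contribution tends to $0$ as $Q\to\infty$. So we can fix $\delta$, independently of $B$, such that $\area(\mathcal E)\le\frac13\area(B)$ for large $Q$.

Let $z\in B\smallsetminus\mathcal E$. The convex body
\[
\mathcal C=\{G\in V:\|G\|\le Q,\ |G(z)|\le Q^{-(n-1)/2}\}
\]
has volume $\gg1$, and its first minimum is at least $\delta$. By Minkowski's second theorem its last minimum is bounded, so $V=\Lambda+C_1\mathcal C$ for a constant $C_1$. As $\Omega$ avoids $Z$, there is $G\in V$ with $\|G\|=1$, $G(z)=0$ and $|G'(z)|\gg1$. Choose $F\in\Lambda\cap(C_2QG+C_1\mathcal C)$, where $C_2$ is a large constant. Then
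\[
\|F\|\ll Q,\qquad |F(z)|\ll Q^{-(n-1)/2},\qquad |F'(z)|\ge Q .
\]
Since $|F''|\ll Q$ near $\Omega$, Rouch\'e's theorem gives a zero of $F$ within $O(Q^{-(n+1)/2})$ of $z$. This zero lies in $\Omega$ unless $z$ is in a boundary strip, whose area tends to $0$.
\end{proof}

The following is a special case of \cite[Theorem 1]{BV2}, which is based on \cite{BDV}.

\begin{theorem}\label{bdv}
Let $\zeta_i$ be points of a closed disc $\Omega$, with weights $\beta_i\in\N$ tending to infinity, and let $a,C>0$. Suppose that for every disc $B\subset\Omega$ and all $k\ge k_0(B)$, the discs $B(\zeta_i,C2^{-ak})$ with $\beta_i\le2^k$ cover at least half of $B$. Let $\phi$ be positive and decreasing, with $\sum_k2^{2ak}\phi(2^k)^s=\infty$. Then the set of $z\in\Omega$ with $|z-\zeta_i|<\phi(\beta_i)$ for infinitely many $i$ has $\cH^s$-measure equal to $\cH^s(\Omega)$.
\end{theorem}

\begin{proof}[Proof of divergence in Theorem \ref{main1}]
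Enumerate the pairs $(F,\zeta)$ with $0\ne F\in\Lambda$, $\zeta\in\Omega$ and $F(\zeta)=0$, and give each the weight $\|F\|$. By Lemma \ref{ubi}, Theorem \ref{bdv} applies with $a=\frac{n+1}2$ and $\phi(h)=c\psi(h)/h$. If $c$ is small and $z\in\Omega$, then $|z-\zeta|<\phi(\|F\|)$ implies $|F(z)|<\psi(\|F\|)\le\psi(\|\vq\|)$.
\end{proof}

\begin{proof}[Proof of divergence in Theorem \ref{main2}(a),(c)]
Let $2\le k\le n$. The set $W^\times(\psi)$ contains the set $W$ formed from the map $(f_1,\dots,f_k)$ and the function $h\mapsto\psi(h^k)$. By Theorem \ref{main1}, this set is full if $\sum h^{k-s}\psi(h^k)^s=\infty$, or equivalently if $\sum h^{(1-s)/k}\psi(h)^s=\infty$. Taking $k=n$ gives (a). Taking $k=2$ gives (c) for $\kappa=2$, and also (b) for $n=2$.

Suppose that $f_i$ takes a real value. By \eqref{ind} it is nonconstant, hence open, so $\im f_i$ changes sign. The complement of the critical set of $f_i$ is connected and dense. It therefore contains a point where $f_i$ is real, and near that point we use $f_i$ as the first coordinate $y$. Each slice of $W^\times(\psi)$ then contains all $y$ in a fixed real interval for which $|qy+p|<\psi(q)$ infinitely often. By Jarn\'ik's theorem (see \cite{BV2}), these $y$ form a set of infinite $\cH^s$-measure if $s<1$ and $\sum h^{1-s}\psi(h)^s=\infty$. Now apply \eqref{fub}.
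\end{proof}

\section{The critical case and variance estimates}

It remains to prove divergence in Theorem \ref{main2}(b), for $n\ge3$ and $d=1$. The factor $(\log h)^{n-2}$ comes from boxes of many different shapes, and we must show that their contributions overlap little. It is enough to use boxes with two long sides and $n-2$ short ones.

On $U\smallsetminus Z$ write $f_i=Y_{i,1}+Y_{i,2}f_n$ for $i<n$, where $Y_i=(Y_{i,1},Y_{i,2})$ takes values in $\R^2$. By \eqref{dG}, the differential of $Y_1$ is invertible. So we may use $x=Y_1(z)$ as a local real analytic coordinate, and work on an arbitrarily small closed disc $\Omega$ in the $x$-plane. For $\va\in\R^{n-1}$ put
\[
Y_\va(x)=a_1x+a_2Y_2(x)+\dots+a_{n-1}Y_{n-1}(x).
\]

Let $\mathcal P$ be the real span of the $Y_{i,l}$, with the seminorm $\|\varphi\|=\sup_\Omega|\nabla\varphi|$. We claim that
\begin{equation}\label{rank1}
\|\vk\cdot Y_\vb\|\gg|\vk|\,|\vb|\qquad(\vk\in\R^2,\ \vb\in\R^{n-1}).
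\end{equation}
Suppose that $\vk\cdot Y_\vb$ is constant, with $\vk,\vb\ne0$. Then $Y_\vb$ takes values in a line $(c_1,c_2)+\R(u_1,u_2)$. The meromorphic function $(\sum b_if_i-c_1-c_2f_n)/(u_1+u_2f_n)$ is then real-valued on an open set, hence constant. This contradicts \eqref{ind}, and \eqref{rank1} follows by compactness.

For a smooth $\chi\ge0$ supported inside $\Omega$, put $I(\varphi)=\int e^{2\pi i\varphi}\chi\,dx$. By compactness and analyticity there is $l$ with the following property: if $\varphi\in\mathcal P$ and $\|\varphi\|=1$, then at each point of $\Omega$ some derivative of $\varphi$ of order between $1$ and $l$ is $\gg1$ in modulus. A partition of unity and van der Corput's lemma \cite[Chapter VIII, Proposition 5]{St} give
\begin{equation}\label{vdc}
|I(\varphi)|\ll_\chi(1+\|\varphi\|)^{-\alpha}\qquad(\varphi\in\mathcal P),
\end{equation}
where $\alpha=1/l$ does not depend on $\chi$.

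\begin{lemma}\label{var}
Let $\eta>0$ be sufficiently small. Let $\mathcal A$ be a set of primitive vectors $\va\in\N^{n-1}$ with $a_2,\dots,a_{n-1}\le a_1^\eta$. Suppose that
\[
a_1^{-1/2-n\eta}\le\delta_\va\le a_1^{-1/2},\qquad \sum_{\va\in\mathcal A}\delta_\va^2=\infty .
\]
Then for every $c>0$ and almost every $x\in\Omega$, one has $\operatorname{dist}(Y_\va(x),\Z^2)<c\delta_\va$ for infinitely many $\va\in\mathcal A$.
\end{lemma}

\begin{proof}
Take a smooth $w\ge0$ of integral $1$, supported in $\{|x|<c\}$. Put
\[
\phi_\va(x)=\sum_{\mathbf p\in\Z^2}w\Big(\frac{Y_\va(x)+\mathbf p}{\delta_\va}\Big)
=\delta_\va^2\sum_{\vk\in\Z^2}\hat w(\delta_\va\vk)\,e^{2\pi i\vk\cdot Y_\va(x)} .
\]
We will show that for every $\chi$ as above,
\begin{equation}\label{variance}
\int\Big|\sum_{a_1\le T}(\phi_\va-\delta_\va^2)\Big|^2\chi\,dx\ll1+\sum_{a_1\le T}\delta_\va^2 .
\end{equation}
By Chebyshev's inequality this gives $\sum\phi_\va=\infty$ almost everywhere, as required.

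The left side of \eqref{variance} is at most the sum, over $\va,\va'$ and nonzero $\vk,\vk'\in\Z^2$, of the terms
\[
\delta_\va^2\delta_{\va'}^2\,\big|\hat w(\delta_\va\vk)\,\hat w(\delta_{\va'}\vk')\,I(\varphi)\big|,\qquad \varphi=\vk\cdot Y_\va-\vk'\cdot Y_{\va'} .
\]
The terms with $(\va,\vk)=(\va',\vk')$ contribute $O(\sum\delta_\va^2)$. We show that the sum of all the others converges. By symmetry assume $a_1'\le a_1$. Restrict to $a_1\in[Q,2Q)$ and $a_1'\in[Q',2Q')$, where $Q'\le Q$ are powers of $2$ and $Q$ is large. Write $A\lesssim B$ for $A\ll Q^{O(\eta)}B$, where the constant in the exponent depends only on $n$. There are $\lesssim1$ choices of the \emph{short} coordinates $a_i,a_i'$, $i\ge2$.

Put $\vm=a_1\vk-a_1'\vk'$. The derivatives of $\varphi-\vm\cdot x$ of each fixed order are $O(Q^\eta(|\vk|+|\vk'|))$. If $|\vm|\ge Q^{2\eta}(|\vk|+|\vk'|)$, repeated integration by parts shows that $I(\varphi)$ is $O(Q^{-A})$ for every $A$. So these terms are negligible in total. By the decay of $\hat w$, so are the terms with $|\vk'|>Q^\eta/\delta_{\va'}$. The remaining terms satisfy
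\[
|\vk|\le2|\vk'|\lesssim Q'^{1/2},\qquad |\vm|\lesssim|\vk'|,\qquad
|\det(\vk,\vk')|=\frac{|\det(\vm,\vk')|}{a_1}\lesssim1 .
\]
Given $\vk'$ and the determinant, there are $O(\gcd\vk')$ choices of $\vk$. Since $\sum_{0<|\vk'|\le K}\gcd\vk'\ll K^2\log2K$, there are $\lesssim Q'$ pairs $(\vk,\vk')$. Given such a pair and $a_1$, the bound on $\vm$ leaves $\lesssim1$ values of $a_1'$. Thus $\lesssim QQ'$ terms remain, and each is at most $|I(\varphi)|/(QQ')$. By \eqref{vdc}, those with $\|\varphi\|\ge Q^{1/8}$ contribute $\lesssim Q^{-\alpha/8}$. We now count those with $\|\varphi\|<Q^{1/8}$.

Suppose first that $\vk,\vk'$ are linearly independent. Fix them and the short coordinates. Evaluating $\nabla\varphi$ at one point confines $\vm$ to a disc of radius $Q^{1/8}$, and $\vm$ determines $a_1$ and $a_1'$. So there are $\lesssim Q'Q^{1/4}$ such terms.

Otherwise $\vk=g\vk_0$ and $\vk'=g'\vk_0$, with $\vk_0$ primitive and $g,g'$ nonzero integers. Then $\varphi=\vk_0\cdot Y_\vb$, where $\vb=g\va-g'\va'$. We have $\vb\ne0$, because $\va,\va'$ are primitive with positive entries and $(\va,\vk)\ne(\va',\vk')$. By \eqref{rank1}, both $|\vk_0|$ and $|b_1|$ are $O(Q^{1/8})$. So there are $\lesssim Q^{1/4}\cdot Q^{1/8}\cdot Q^{1/2}\cdot Q'$ choices of $\vk_0,b_1,g',a_1'$. These determine the nonzero integer $ga_1$, and by the divisor bound there are $\lesssim Q'Q^{7/8}$ such terms.

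Altogether the range $(Q,Q')$ contributes $\lesssim Q^{-\alpha/8}$. For small $\eta$ this is summable over $Q'\le Q$, which proves \eqref{variance}.
\end{proof}

We will use the following case of the mass transference principle of Beresnevich and Velani \cite[Theorems 2 and 3]{BV1}. Let $x_i\in\Omega$ and $\rho_i\to0$. If almost every point of $\Omega$ lies in infinitely many discs $B(x_i,\rho_i)$, then the set of points of $\Omega$ lying in infinitely many discs $B(x_i,\rho_i^2)$ has infinite $\cH^1$-measure.

\begin{proof}[Proof of divergence in Theorem \ref{main2}(b)]
We may replace $\psi(h)$ by $\min(\psi(h),1/h)$. Indeed, if $\psi(h)\ge1/h$ infinitely often, then this minimum is a non-increasing function which is not $o(1/h)$, so the series still diverges.

Fix $\eta<1/(2n)$ as in Lemma \ref{var}. Consider the primitive $\va\in\N^{n-1}$ with $a_2,\dots,a_{n-1}\le a_1^\eta$. Choose $C\in\N$ such that $|Y_\va|\le Ca_1$ on $\Omega$ for all of them, and put
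\[
\Pi(\va)=Ca_1^2a_2\cdots a_{n-1},\qquad \delta_\va^2=a_1\psi(\Pi(\va))\le1/a_1 .
\]
For large $T$ we have
\begin{equation}\label{count}
\sum_{\Pi(\va)\le T}a_1\gg T(\log T)^{n-2}.
\end{equation}
To see this, fix $a_2,\dots,a_{n-1}\le T^{\eta/3}$, with product $P$. Sum over the $a_1$ coprime to $a_2$ with $T^{1/3}\le a_1\le(T/(CP))^{1/2}$. The result is $\gg(T/P)\prod_{\ell\mid a_2}(1-1/\ell)$, where $\ell$ runs over primes. This product has a positive mean value in $a_2$, so summing over $a_2,\dots,a_{n-1}$ gives \eqref{count}.

By \eqref{count} and partial summation, $\sum\delta_\va^2=\infty$. The vectors with $\delta_\va<a_1^{-1/2-n\eta}$ contribute a finite amount, and we discard them. Since $DY_\va=a_1(\mathrm{Id}+o(1))$ uniformly on $\Omega$, after discarding finitely many more we may assume that each $Y_\va$ is injective on $\Omega$. Lemma \ref{var} and the inverse function theorem now show that almost every point of $\Omega$ lies in infinitely many of the discs
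\[
B(x_0,2c\delta_\va/a_1),\qquad x_0\in\Omega,\quad Y_\va(x_0)\in\Z^2 .
\]
Each $\va$ gives finitely many such discs. By the mass transference principle, the points of $\Omega$ lying in infinitely many of the discs $B\big(x_0,4c^2\psi(\Pi(\va))/a_1\big)$ form a set of infinite $\cH^1$-measure.

Write $Y_\va(x_0)=-(p,q_n)$ and $\vq=(\va,q_n)$. Then $\Pi_+(\vq)\le\Pi(\va)$. The function $F=p+\vq\cdot\vf$, expressed in the coordinate $x$, vanishes at $x_0$ and has gradient $O(a_1)$. So if $c$ is small, $|F|<\psi(\Pi_+(\vq))$ on the part of the smaller disc lying in $\Omega$. The set just constructed is therefore contained in $W^\times(\psi)$. It avoids $\vf^{-1}(\R^n)\subset Z$, and the proof is complete.
\end{proof}

\end{document}
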